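\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rl}{\widetilde{G}_n}
\newcommand{\chil}{\chi_{\mathrm{lo}}}
\newcommand{\chih}{\chi_{\mathrm{hi}}}
\newcommand{\chie}{\chi_{\mathrm{ent}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IG}{\mathit{IG}}
\newcommand{\IR}{\mathit{IR}}

\title{On the Chromatic Number of Random Lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An $n$-lift of a graph replaces each vertex by $n$ vertices and each edge
by a perfect matching. All $n$-lifts of a given graph are fractionally
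isomorphic, but their chromatic numbers can be far apart. Amit, Linial, and
Matou\v{s}ek (2002) proved that a random lift of an $r$-chromatic graph has
chromatic number $\Omega(\sqrt{r/\log r})$, and they conjectured that this
can be raised to $\Omega(r/\log r)$.

We disprove the conjecture and show that their bound is optimal up to a
constant factor. Our counterexamples are explicit, and all their lifts of
sufficiently large girth can be colored with $O(\sqrt{r/\log r})$ colors.
We also prove that the conjecture is true for the fractional chromatic
number, with the asymptotically best constant. Both results are obtained by
moving solutions of a relaxed coloring problem between a graph and its lifts.
\end{abstract}

\section{Introduction}\label{s:intro}

An \emph{$n$-lift} of a graph $G$ has a set of $n$ vertices, called a
\emph{fiber}, for each vertex of $G$, and a perfect matching between the
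fibers of $u$ and $v$ for each edge $uv$ of $G$. Choosing these matchings
uniformly and independently gives the \emph{random lift} $\rl$, a model
introduced by Amit and Linial \cite{AmitL02}. The \emph{base graph} $G$
stays fixed while $n$ grows. An event holds \emph{asymptotically almost
surely} (\emph{a.a.s.}) if its probability tends to 1 as $n\to\infty$.

\paragraph{\textbf{The chromatic number of a random lift.}}

A proper coloring of $G$ induces a proper coloring of each of its lifts.
Hence no lift needs more than $\chi(G)$ colors. The lift $nG$, consisting
of $n$ disjoint copies of $G$, needs exactly this many. On the other hand,
every graph has a bipartite 2-lift. The question is how much of $\chi(G)$
survives in a typical lift.

\begin{definition}
We write $\chil(G)$ for the largest integer $k$ such that a.a.s.\
$\chi(\rl)\ge k$, and $\chih(G)$ for the smallest integer $k$ such that
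a.a.s.\ $\chi(\rl)\le k$.
\end{definition}

Clearly, $\chil(G)\le\chih(G)\le\chi(G)$. We will prove lower bounds for
$\chil$ and upper bounds for $\chih$, so that every bound applies to both.

Amit, Linial, and Matou\v{s}ek \cite{AmitLM02} proved that
\begin{equation}\label{eq:alm}
\chil(G)=\Omega\left(\sqrt{\frac{\chi(G)}{\log\chi(G)}}\,\right).
\end{equation}
They also showed that a random lift of the complete graph $K_r$ has
chromatic number $\Theta(r/\log r)$, and conjectured that no graph loses
substantially more: for some constant $c>0$ and all graphs $G$ with at
least one edge,
\begin{equation}\label{eq:conj}
\chil(G)\ge c\,\frac{\chi(G)}{\log\chi(G)}.
\end{equation}
To our knowledge, the nearly quadratic gap between \eqref{eq:alm} and
\eqref{eq:conj} has not been narrowed since.

Our main result closes this gap. The conjecture is false, and
\eqref{eq:alm} gives the right order of magnitude. For every large $k$ we
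construct a graph $G$ with
\[
\chi(G)\ge\frac{k^2\ln k}{1100}\qquad\text{and}\qquad\chih(G)\le k
\]
(Theorem \ref{thm:main}). In fact, \emph{every} lift of this graph with
sufficiently large girth is $k$-colorable.

\paragraph{\textbf{The fractional chromatic number.}}

A second lower bound in \cite{AmitLM02} is expressed through the fractional
chromatic number $\chi_f$. It says that
$\chil(G)=\Omega(\chi_f(G)/\log^2\chi_f(G))$. We remove one logarithm and
find the best constant. If $\chi_f(G)=r$, then a.a.s.
\begin{equation}\label{eq:frac}
\chi(\rl)\ge\chi_f(\rl)\ge(1-o(1))\,\frac{r}{2\ln r},
\end{equation}
where the $o(1)$ term depends only on $r$ and vanishes as $r\to\infty$
(Theorem \ref{thm:frac}). Thus \eqref{eq:conj} becomes true when $\chi$ is
replaced by $\chi_f$, and complete graphs are asymptotically extremal for
this version.

\paragraph{\textbf{Invariance ratio via integrality gap.}}

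Our approach has a parallel in the work of Arvind, Fuhlbr\"uck, K\"obler, and
Verbitsky \cite{ArvindFKV19} on fractional packing. They average solutions
of a linear program over a common equitable partition of two graphs, which
shows that the program has the same value on both. The ratio between the
\emph{integral} optima of the two graphs, which they call the
\emph{invariance ratio}, is then bounded by the integrality gap. In several
cases they find that the two quantities match.

We consider the pair $nG$ and $\rl$, whose common equitable
partition consists of the fibers. In Section \ref{s:relax} we define a
relaxation $\chie$ of the chromatic number. It is not a linear program, and
its solutions cannot be moved between arbitrary fractionally isomorphic
graphs. For our pair, however, averaging over the fibers works:
Section \ref{s:start} shows that $\chie(G)\le\chil(G)$. The ratio
$\chi(G)/\chi(\rl)$ is therefore controlled by the integrality gap of
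$\chie$, and a counterexample to \eqref{eq:conj} must be a graph on which
this gap is large.

The main work goes in the opposite direction. Section \ref{s:girth}
describes a class of relaxed solutions on $G$ that can be turned into
proper colorings of all lifts of large girth. Section \ref{s:gap}
constructs graphs that have such a solution and whose integrality gap is,
up to a constant factor, as large as possible.

The contrast between these graphs and their lifts can be described as
follows. Each vertex has a list of $s$ colors. In the base graph, the
neighborhood of a new vertex can be tailored to any coloring of the earlier
vertices. In a lift of large girth, the earlier neighbors of a vertex can
be made to carry independent random colors from their lists. Then every
color can be offered to about $s\log s$ of these neighbors, and some color
still remains free with high probability.

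\paragraph{\textbf{Related work.}}

The closest earlier work is \cite{AmitLM02}. The first-moment estimate in
Lemma \ref{lem:first} and the rounding by the most frequent color in
Theorem \ref{thm:round} follow that paper, and we include them to keep the
argument complete. It also gives base graphs for which a.a.s.\
$\chi(\rl)=\chi(G)$. Later work has dealt with special base graphs. Farzad
and Theis \cite{FarzadT12} proved that random lifts of $K_5$ minus an edge
are a.a.s.\ 3-colorable. Nir and P\'erez-Gim\'enez \cite{NirP21} confined
the chromatic number of a random lift of $K_r$ to two consecutive values.
Their result implies that
\begin{equation}\label{eq:Kr}
\chih(K_r)=(1+o(1))\,\frac{r}{2\ln r}.
\end{equation}

Our construction attaches new vertices to all admissible sets of old ones,
in the manner of Zykov \cite{Zykov49}. As in Kneser graphs
\cite{Lovasz78}, the vertices are labeled by sets, and the color classes
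are analyzed as intersecting families. The saving of a logarithmic factor
in Section \ref{s:girth} is the coupon collector effect known from coloring
triangle-free graphs; see, e.g., \cite{Molloy19}. Our proofs use two
results as black boxes, the Lov\'asz Local Lemma and the
Ray-Chaudhuri--Wilson theorem. Both are stated where they are needed.

\section{A relaxation of graph coloring}\label{s:relax}

All graphs are finite and simple. We write $[n]=\{1,\dots,n\}$, denote the
neighborhood of a vertex $v$ by $N(v)$, and denote the set of edges inside
$U\subseteq V(G)$ by $E(U)$. We use the standard fact that
$\chi_f(G)\le k$ if and only if some random independent set contains each
vertex with probability at least $1/k$; see \cite{ScheinermanU97}.

\paragraph{\textbf{Sparse profiles.}}

Let $h(x)=-x\ln x-(1-x)\ln(1-x)$ be the entropy function, with
$h(0)=h(1)=0$. It satisfies $h(x)\le x\ln(e/x)$. A \emph{profile} on $G$ is
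a vector $\xi\in[0,1]^{V(G)}$. For $\eta\ge0$, we call $\xi$
\emph{$\eta$-sparse} if
\begin{equation}\label{eq:sparse}
\sum_{uv\in E(U)}\xi_u\xi_v\le\sum_{v\in U}h(\xi_v)+\eta
\qquad\text{for every }U\subseteq V(G).
\end{equation}
A $0$-sparse profile is called \emph{sparse}. Let $\chie(G)$ be the least
$k$ such that the all-ones vector is a sum of $k$ sparse profiles.

A 0-1 profile is sparse exactly when it is the indicator vector of an
independent set. The integral solutions of this problem are therefore the
proper colorings, and $\chie(G)\le\chi(G)$.

\paragraph{\textbf{Rounding.}}

Both of our rounding procedures are greedy and use the following order.

\begin{lemma}\label{lem:order}
Let $0<\theta\le1$, let $\xi$ be a $\theta$-sparse profile, and let
$W=\{v:\xi_v\ge\theta\}$. Then $W$ has a linear order in which every
$v\in W$ satisfies
\[
\sum_{u\in N(v)\cap W,\ u<v}\xi_u\le2\ln(1/\theta)+4.
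\]
\end{lemma}

\begin{proof}
Let $U$ be a nonempty subset of $W$. We have
$h(\xi_v)\le\xi_v(\ln(1/\theta)+1)$ for $v\in U$, and
$\theta\le\sum_{v\in U}\xi_v$. Hence \eqref{eq:sparse} gives
\[
\sum_{v\in U}\xi_v\sum_{u\in N(v)\cap U}\xi_u
=2\sum_{uv\in E(U)}\xi_u\xi_v
\le(2\ln(1/\theta)+4)\sum_{v\in U}\xi_v.
\]
So some $v\in U$ has $\sum_{u\in N(v)\cap U}\xi_u\le2\ln(1/\theta)+4$.
Starting from $U=W$, put such a vertex last, remove it from $U$, and repeat.
\end{proof}

\begin{theorem}\label{thm:round}
If $\chie(G)\le k$, then $\chi(G)\le k\,(2k\ln k+4k+1)$.
\end{theorem}

\begin{proof}
Let $\xi^1,\dots,\xi^k$ be sparse profiles summing to the all-ones vector.
The sets $W_c=\{v:\xi^c_v\ge1/k\}$, $c\in[k]$, cover $V(G)$. By
Lemma \ref{lem:order} with $\theta=1/k$, the set $W_c$ can be ordered so
that each vertex has at most $k(2\ln k+4)$ earlier neighbors in $W_c$.
Color each $W_c$ greedily, using its own $\lfloor k(2\ln k+4)\rfloor+1$
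colors.
\end{proof}

If we round to a fractional coloring instead, the loss is only logarithmic.

\begin{lemma}\label{lem:fracround}
Let $0<\theta\le1$ and let $\xi$ be a $\theta$-sparse profile on $G$. Then
there is a random independent set $J$ of $G$ such that
\[
\Pr[v\in J]\ge\frac{\xi_v-\theta}{2\ln(1/\theta)+5}
\qquad\text{for every }v\in V(G).
\]
\end{lemma}

\begin{proof}
Put $M=2\ln(1/\theta)+5$ and take $W$ with the order given by
Lemma \ref{lem:order}. Going through $W$ in this order, assign to each $v$
a set $Y_v\subseteq[0,1]$ of measure $\xi_v/M$ that is disjoint from the
sets of its earlier neighbors. This is possible because those sets have
total measure at most $(M-1)/M$. For a uniformly random $y\in[0,1]$, let
$J=\{v\in W:y\in Y_v\}$. This set is independent, and it contains each
$v\in W$ with probability $\xi_v/M$. For $v\notin W$ the claimed lower
bound is negative.
\end{proof}

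\section{Lifts: Notation and basic facts}\label{s:lifts}

We take $V(G)\times[n]$ as the vertex set of an $n$-lift of $G$, and say
that the vertex $(v,i)$ lies \emph{over} $v$. A vertex over $v$ has exactly
one neighbor over each $u\in N(v)$. Thus the fibers form an equitable
partition with the same parameters in all $n$-lifts of $G$, and these lifts
are fractionally isomorphic \cite{ScheinermanU97}. A \emph{partial lift} is
a subgraph of a lift. In a partial lift, a vertex over $v$ has at most one
neighbor over each $u\in N(v)$.

The \emph{profile of a set} $I\subseteq V(G)\times[n]$ is the average of
its indicator vector over the fibers:
\[
\xi^I_v=\frac1n\,|I\cap(\{v\}\times[n])|.
\]
The next lemma is the reason for the form of \eqref{eq:sparse}.

\begin{lemma}\label{lem:first}
For every graph $G$ and every $\eta>0$, a.a.s.\ all independent sets of
$\rl$ have $\eta$-sparse profiles.
\end{lemma}

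\begin{proof}
Fix $U\subseteq V(G)$ and integers $0\le a_v\le n$, $v\in U$, such that the
numbers $\xi_v=a_v/n$ violate the inequality in \eqref{eq:sparse} for $U$.
There are at most $\exp(n\sum_{v\in U}h(\xi_v))$ ways to select $a_v$
vertices over each $v\in U$. For $uv\in E(U)$, the matching over $uv$ has
no edge between selected vertices with probability
\[
\binom{n-a_v}{a_u}\Big/\binom{n}{a_u}\le(1-\xi_v)^{a_u}\le e^{-n\xi_u\xi_v}.
\]
The matchings are independent, so the expected number of selections forming
an independent set is less than $e^{-\eta n}$. It remains to sum over at
most $(n+2)^{|V(G)|}$ choices of $U$ and $(a_v)_{v\in U}$.
\end{proof}

We also need the standard fact that short cycles in a random lift are
isolated from each other.

\begin{lemma}\label{lem:cycles}
For every graph $G$ and every integer $g$, a.a.s.\ $\rl$ has an independent
set that meets all cycles of length less than~$g$.
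\end{lemma}

\begin{proof}
Any $b$ prescribed edges are all present in $\rl$ with probability at most
$(n-b)^{-b}$. Hence the expected number of copies of a fixed graph with $a$
vertices and $b>a$ edges is $O(n^{a-b})=o(1)$. It follows that a.a.s.\ no
subgraph with at most $2g$ vertices has more edges than vertices. In this
case, two distinct cycles of length less than $g$ can neither share a
vertex nor be joined by an edge. Take one vertex from each such cycle.
\end{proof}

\section{Averaging over the fibers}\label{s:start}

\subsection{Moving relaxed solutions}

\begin{theorem}\label{thm:transfer}
For every graph $G$ and every lift $H$ of $G$,
\[
\chie(H)\le\chie(G)\le\chil(G).
\]
\end{theorem}

\begin{proof}
Let $\xi$ be a sparse profile on $G$, and give each vertex of $H$ over $v$
the value $\xi_v$. For the first inequality it suffices to show that this
profile on $H$ is sparse. Let $U\subseteq V(H)$ have $a_v$ vertices over
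$v$, and put $U_t=\{v:a_v\ge t\}$ for $t\ge1$. At most $\min(a_u,a_v)$
edges inside $U$ lie over $uv$. Therefore, the left-hand side of
\eqref{eq:sparse} for $U$ is at most
\[
\sum_t\sum_{uv\in E(U_t)}\xi_u\xi_v\le\sum_t\sum_{v\in U_t}h(\xi_v)
=\sum_v a_vh(\xi_v),
\]
as required.

For the second inequality, let $1\le k<\chie(G)$. The $k$-tuples of
profiles summing to the all-ones vector form a compact set, and none of
them consists of sparse profiles. By continuity, there is $\eta>0$ such
that none of them consists of $\eta$-sparse profiles. The profiles of the
color classes of any $k$-coloring of $\rl$ sum to the all-ones vector.
By Lemma \ref{lem:first}, a.a.s.\ no such coloring is proper.
\end{proof}

Theorems \ref{thm:round} and \ref{thm:transfer} together give the known
bound~\eqref{eq:alm}.

\subsection{The fractional version of the conjecture}

For a real number $k\ge3$, let
\[
B(k)=\frac{k\,(2\ln k+2\ln\ln k+5)}{1-1/\ln k}.
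\]
Since $B(k)=(2+o(1))\,k\ln k$, the next theorem implies~\eqref{eq:frac}.

\begin{theorem}\label{thm:frac}
If $k\ge3$ and $\chi_f(G)>B(k)$, then a.a.s.\ $\chi_f(\rl)>k$.
\end{theorem}

\begin{proof}
Put $\theta=1/(k\ln k)$. By Lemma \ref{lem:first}, it suffices to consider
a lift $H$ in which all independent sets have $\theta$-sparse profiles.
Suppose that $\chi_f(H)\le k$, and let $I$ be a random independent set of
$H$ containing each vertex with probability at least $1/k$. Then
$\E\,\xi^I_v\ge1/k$ for all $v\in V(G)$. First sample $I$, and then sample
the set $J$ that Lemma \ref{lem:fracround} provides for $\xi^I$. We obtain
a random independent set of $G$ with
\[
\Pr[v\in J]\ge\frac{1/k-\theta}{2\ln(1/\theta)+5}=\frac1{B(k)}
\]
for all $v$. This contradicts $\chi_f(G)>B(k)$.
\end{proof}

By \eqref{eq:Kr}, the constant 2 in \eqref{eq:frac} cannot be decreased,
either for $\chi_f(\rl)$ or for $\chi(\rl)$.

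\section{Coloring lifts of large girth}\label{s:girth}

We now pass from relaxed solutions on $G$ to proper colorings of its lifts.
If $V(G)$ is linearly ordered, $N^-(v)$ denotes the set of neighbors of $v$
that precede~$v$.

\begin{definition}\label{def:layout}
Let $m,s,D,R$ be positive integers. An \emph{$(m,s,D,R)$-layout} of $G$
consists of a linear order on $V(G)$, an $s$-element \emph{list}
$S_v\subseteq[m]$ for each vertex $v$, and a partition of $V(G)$ into $R$
\emph{layers}, subject to two conditions:
\begin{enumerate}[(A)]
\item $\sum_{u\in N^-(v)}|S_u\cap S_v|\le2Ds$ for every vertex $v$;
\item each layer induces a subgraph of maximum degree at most $D$.
\end{enumerate}
\end{definition}

To relate this to Section \ref{s:relax}, set $\xi^c_v=1/s$ if $c\in S_v$
and $\xi^c_v=0$ otherwise. These $m$ profiles sum to the all-ones vector.
If $D\le(s\ln s)/20$, condition (A) implies that the inequalities
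\eqref{eq:sparse}, summed over all colors, hold with a factor of 10 to
spare. This will let us color almost all vertices of a lift from their
lists. Condition (B) will take care of the remaining vertices, at the price
of two more colors per layer.

We begin with a rule for coloring one vertex. The symbol $\bot$ stands for
``uncolored''. For a tuple $z$ with entries in $[m]\cup\{\bot\}$, we write
$c\in z$ if the color $c$ occurs in $z$, and $A\subseteq z$ if all colors
in the set $A$ do. Put
\[
\varepsilon=\exp(-s^{1/10}/4).
\]

\begin{lemma}\label{lem:rule}
Let $v$ be a vertex of a graph with an $(m,s,D,R)$-layout, where $s\ge36$
and $D\le(s\ln s)/20$. For each $u\in N^-(v)$, let $p_u$ be a probability
distribution on $S_u\cup\{\bot\}$ with $p_u(c)\le4/s$ for all $c\in S_u$.
Let $z=(z_u)_{u\in N^-(v)}$ have independent entries with these
distributions. Then there are a set $A_v\subseteq S_v$ and a randomized
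rule that maps $z$ to an element of $S_v\cup\{\bot\}$ such that
\begin{enumerate}[\bf 1.]
\item the rule never outputs a color occurring in $z$;
\item it outputs each color with overall probability at most $4/s$;
\item it outputs $\bot$ only if $A_v\subseteq z$;
\item $\Pr[A_v\subseteq z]\le\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $c\in S_v$ \emph{light} if $c\in S_u$ for at most $4D$ vertices
$u\in N^-(v)$. By condition (A), at least $s/2$ colors are light. Consider
the following fractional packing problem. It has a variable $y_{w,c}\ge0$
for each tuple $w$ and each light color $c\notin w$:
\begin{eqnarray*}
\max\sum_{w,c}y_{w,c}&&\text{under}\\
\sum_c y_{w,c}&\le&\Pr[z=w]\quad\text{for every tuple }w,\\
\sum_w y_{w,c}&\le&4/s\quad\text{for every light color }c.
\end{eqnarray*}
Fix an optimal solution, and let $A_v$ be the set of light colors whose
constraints are not tight. The optimum is at most 1, so at most $s/4$ color
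constraints are tight. Hence $|A_v|\ge s/4$.

On input $w$, the rule outputs $c$ with probability $y_{w,c}/\Pr[z=w]$, and
it outputs $\bot$ with the remaining probability. If $\Pr[z=w]=0$, we let
it output a color of $A_v$ missing from $w$ if there is one, and $\bot$
otherwise. Properties 1 and 2 are immediate. If the constraint for $w$ is
not tight and some $c\in A_v$ is missing from $w$, then $y_{w,c}$ can be
increased, contrary to optimality. This proves Property~3.

For Property 4 we use the familiar negative correlation in balls-and-bins
experiments (cf.\ \cite{DubhashiR98}), which can be seen as follows. Let
$A$ be a set of colors and let $c\notin A$. Replace every entry $z_u$ equal
to $c$ by a fresh sample from $p_u$ conditioned on being different from
$c$. The new tuple is distributed as $z$ conditioned on $c\notin z$, and it
contains $A$ whenever the old tuple does. Thus
$\Pr[A\subseteq z\mid c\notin z]\ge\Pr[A\subseteq z]$, which is equivalent
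to
\[
\Pr[A\cup\{c\}\subseteq z]\le\Pr[A\subseteq z]\,\Pr[c\in z].
\]
By induction, $\Pr[A_v\subseteq z]\le\prod_{c\in A_v}\Pr[c\in z]$. For a
light color $c$ we have
\[
\Pr[c\notin z]\ge(1-4/s)^{4D}\ge\exp\Big(-\frac{16D}{s-4}\Big)\ge s^{-9/10},
\]
where the last step uses $D\le(s\ln s)/20$ and $s\ge36$. We conclude that
$\Pr[A_v\subseteq z]\le(1-s^{-9/10})^{s/4}\le\varepsilon$.
\end{proof}

We use the Lov\'asz Local Lemma \cite{ErdosL75} in the following form; see
\cite[Chapter 5]{AlonS16}. Suppose that each of finitely many events has
probability at most $p$ and is mutually independent of all the events
except at most $d$, itself included. If $epd\le1$, then with positive
probability none of the events occurs.

\begin{theorem}\label{thm:girth}
There is a constant $s_0$ with the following property. If $G$ has an
$(m,s,D,R)$-layout with $s\ge s_0$ and $D\le(s\ln s)/20$, then there is an
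integer $g$ such that every partial lift of $G$ with girth at least $g$ is
$(m+2R)$-colorable.
\end{theorem}

\begin{proof}
Choose $s_0\ge36$ so that $\varepsilon\,(s\ln s)/20\le1/2$ for all
$s\ge s_0$. Then $\varepsilon D\le1/2$. Let $N=|V(G)|$, choose an integer
$\ell\ge2$ with
\begin{equation}\label{eq:ell}
e\,\ell^2N^{2N}2^{-\ell}\le1,
\end{equation}
and put $g=\ell+2N+1$.

Going through $V(G)$ in the order of the layout, apply Lemma \ref{lem:rule}
to each vertex $v$, and define $p_v$ as the distribution of the output of
the resulting rule. Property 2 guarantees that $p_v$ meets the hypothesis
of the lemma at later vertices. We now have a rule, a set $A_v$, and a
distribution $p_v$ for every $v\in V(G)$.

Let $H$ be a partial lift of girth at least $g$. We assign random values in
$[m]\cup\{\bot\}$ to its vertices, one fiber at a time, in the same order.
For a vertex $x$ over $v$, form a tuple $z(x)$ indexed by $N^-(v)$. Its
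entry at $u$ is the value of the neighbor of $x$ over $u$ if there is such
a neighbor, and a fresh sample from $p_u$ otherwise. The value of $x$ is
the output of the rule of $v$ on input $z(x)$. Let $\omega_x$ denote the
randomness used at $x$, that is, the fresh samples and the random choices
of the rule. The variables $\omega_x$ are mutually independent. By
Property~1, adjacent vertices never receive the same color from~$[m]$.

Call a path in $H$ \emph{descending} if the base vertices under it strictly
decrease in the order of the layout. Such a path has fewer than $N$ edges.
The \emph{cone} of $x$ is the set of vertices reachable from $x$ by
descending paths, including $x$ itself. The value of $x$ is determined by
the variables $\omega_y$ with $y$ in this cone. Since the girth exceeds
$2N$, the cones of distinct earlier neighbors of $x$ are disjoint, and none
of them contains $x$. It follows by induction along the order that, for $x$
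over $v$, the entries of $z(x)$ are independent with distributions $p_u$,
and the value of $x$ has distribution~$p_v$.

Consider a path $P=x_1\dots x_\ell$ in $H$ lying over a single layer, with
$x_i$ over $v_i$. Let $\mathcal B_P$ be the event that all vertices of $P$
have value $\bot$. We claim that
\begin{equation}\label{eq:path}
\Pr[\mathcal B_P]\le\varepsilon^\ell.
\end{equation}
Obtain $z^i$ from $z(x_i)$ by deleting the entries supplied by vertices of
$P$. If $\mathcal B_P$ occurs, all deleted entries equal $\bot$, so
Property 3 gives $A_{v_i}\subseteq z^i$ for every $i$. By Property~4, each
of these $\ell$ events has probability at most $\varepsilon$. To prove
\eqref{eq:path}, it remains to show that they are independent.

Let $Y_i$ consist of $x_i$ and the cones of its earlier neighbors outside
$P$. The tuple $z^i$ is determined by the variables $\omega_y$ with
$y\in Y_i$. Suppose that $y\in Y_i\cap Y_j$ for some $i\ne j$. Then there
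are descending paths $Q_i$ from $x_i$ to $y$ and $Q_j$ from $x_j$ to $y$,
possibly of length zero, neither of which starts with an edge of $P$. The
connected graph $P\cup Q_i\cup Q_j$ has fewer than $\ell+2N$ edges and is
therefore a tree. Deleting the edges of $P$ from this tree puts $x_i$ and
$x_j$ in different components. The path $Q_i$ stays in the component of
$x_i$ and $Q_j$ stays in that of $x_j$, a contradiction. Thus the sets
$Y_i$ are pairwise disjoint, and \eqref{eq:path} follows.

The event $\mathcal B_P$ is determined by the variables $\omega_y$ with $y$
within distance $N$ of $P$. Hence it is mutually independent of all events
$\mathcal B_{P'}$ with $P'$ at distance more than $2N$ from $P$. The
maximum degree of $H$ is less than $N$, so at most $\ell N^{2N}$ vertices
are within distance $2N$ of $P$. By condition (B), each vertex is on at
most $\ell D^\ell$ paths of the kind we consider. We can therefore take
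$p=\varepsilon^\ell$ and $d=\ell^2N^{2N}D^\ell$ in the Local Lemma, and
$epd\le1$ holds by \eqref{eq:ell} and $\varepsilon D\le1/2$.

Fix an outcome in which no event $\mathcal B_P$ occurs. The uncolored
vertices over any one layer induce a graph that has no path on $\ell$
vertices and has girth greater than $\ell$. This graph is a forest. Using
two new colors for each layer, we complete a proper coloring of $H$ with
$m+2R$ colors.
\end{proof}

\begin{corollary}\label{cor:random}
Under the assumptions of Theorem \ref{thm:girth}, $\chih(G)\le m+2R+1$.
\end{corollary}

\begin{proof}
Give one color to the independent set provided by Lemma \ref{lem:cycles}.
The rest of $\rl$ is a partial lift of girth at least~$g$.
\end{proof}

\section{The invariance ratio of the chromatic number}\label{s:gap}

For a positive integer $k$, let
\[
\IG(k)=\max_{G\,:\,\chie(G)\le k}\frac{\chi(G)}k
\qquad\text{and}\qquad
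\IR(k)=\max_{G\,:\,\chih(G)\le k}\frac{\chi(G)}k.
\]
The first function measures the integrality gap of $\chie$. The second is
the analog of the invariance ratio of \cite{ArvindFKV19} for the pairs
$nG$, $\rl$. By Theorems \ref{thm:round} and \ref{thm:transfer},
\begin{equation}\label{eq:IRIG}
\IR(k)\le\IG(k)\le2k\ln k+4k+1.
\end{equation}
Conjecture \eqref{eq:conj} would imply $\IR(k)=O(\log k)$. We show instead
that both inequalities in \eqref{eq:IRIG} are tight up to a constant factor.

\begin{theorem}\label{thm:main}
For every sufficiently large integer $k$ there is a graph $G$ with
$\chi(G)\ge(k^2\ln k)/1100$ such that
\begin{enumerate}[\bf 1.]
\item every lift of $G$ with sufficiently large girth is $k$-colorable;
\item the random lift $\rl$ is a.a.s.\ $k$-colorable.
\end{enumerate}
In particular, $\IR(k)$ and $\IG(k)$ are both $\Theta(k\log k)$.
\end{theorem}

We need a graph of large chromatic number that has a layout with few
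layers. Lemma \ref{lem:family} below supplies the combinatorial estimate
for this, and Lemma \ref{lem:construction} gives the construction.

From now on, a \emph{list} is an $s$-element subset of $[3s]$, and $\E_T$
denotes expectation over a uniformly random list $T$. For a family $\calF$
of lists, define
\[
d_\calF(T)=
\begin{cases}
\min_{S\in\calF}|S\cap T|&\text{if }T\in\calF,\\
0&\text{otherwise.}
\end{cases}
\]
Two random lists share $s/3$ colors on average. Nevertheless, the mean of
$d_\calF$ is bounded by a constant. To prove this we use the theorem of
Ray-Chaudhuri and Wilson \cite{RayChaudhuriW75}: if $L$ is a set of at most
$s$ integers, $m\ge2s$, and any two distinct members of a family of
$s$-element subsets of $[m]$ have intersection size in $L$, then the family
has at most $\binom m{|L|}$ members.

\begin{lemma}\label{lem:family}
For every family $\calF$ of lists, $\E_T\,d_\calF(T)\le1$.
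\end{lemma}

\begin{proof}
For $t\in[s]$, let $\calF_t=\{T:d_\calF(T)\ge t\}$. This is a subfamily of
$\calF$, so any two distinct members of it have intersection size in
$\{t,\dots,s-1\}$. Hence
\[
|\calF_t|\le\binom{3s}{s-t}\le2^{-t}\binom{3s}{s},
\]
where the second inequality holds because
$\binom{3s}{j-1}/\binom{3s}{j}=j/(3s-j+1)<1/2$ for $1\le j\le s$. It
follows that
$\E_T\,d_\calF(T)=\sum_{t=1}^s\Pr[T\in\calF_t]\le\sum_{t\ge1}2^{-t}=1$.
\end{proof}

\begin{lemma}\label{lem:construction}
For all positive integers $s$ and $D$, there is a graph $G$ that has a
$(3s,s,D,s)$-layout and satisfies $\chi(G)\ge Ds/2$.
\end{lemma}

\begin{proof}
We build graphs $G_0\subseteq G_1\subseteq\dots\subseteq G_s$ together with
the lists of their vertices. The graph $G_0$ has no vertices. Given $G_j$,
call a set $X\subseteq V(G_j)$, possibly empty, \emph{admissible} for a
list $T$ if
\[
|X|\le Ds\qquad\text{and}\qquad\sum_{u\in X}|S_u\cap T|\le Ds.
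\]
For every list $T$ and every set $X$ admissible for $T$, add a clique of
$D$ new vertices, give all of them the list $T$, and join each of them to
all vertices of $X$. The result is $G_{j+1}$. Let $G=G_s$.

Take the sets $V(G_{j+1})\setminus V(G_j)$ as layers. Order the vertices
layer by layer, arbitrarily within each layer. A layer induces a disjoint
union of $D$-cliques, so condition (B) holds. The earlier neighbors of a
vertex are the members of its set $X$, which contribute at most $Ds$ to the
sum in condition (A), and fewer than $D$ members of its own clique, which
contribute $s$ each. Thus we have a $(3s,s,D,s)$-layout.

Suppose that $G$ has a proper coloring with color set $[q]$, where
$q<Ds/2$. This coloring is arbitrary and need not respect the lists. Let
$C_j(T)$ be the set of colors appearing on those vertices of $G_j$ whose
list is $T$. We claim that
\begin{equation}\label{eq:growth}
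\E_T\,|C_{j+1}(T)|\ge\E_T\,|C_j(T)|+D/2\qquad\text{for }0\le j<s.
\end{equation}

Fix $j$. For $i\in[q]$, let $\calF^i=\{T:i\in C_j(T)\}$ be the family of
lists on which color $i$ appears in $G_j$. Define the \emph{cost} of a list
$T$ as $\sum_{i=1}^q d_{\calF^i}(T)$. By Lemma \ref{lem:family}, the
expected cost is at most $q<Ds/2$. By Markov's inequality, at least half of
all lists have cost at most~$Ds$.

Let $T$ be such a list. For each $i\in C_j(T)$ we have $T\in\calF^i$, so
$G_j$ has a vertex $u_i$ of color $i$ with
$|S_{u_i}\cap T|=d_{\calF^i}(T)$. The set $X=\{u_i:i\in C_j(T)\}$ has at
most $q$ elements, and $\sum_{u\in X}|S_u\cap T|$ is the cost of $T$.
Hence $X$ is admissible for $T$. Every vertex of the clique added for $T$
and $X$ has a neighbor of each color in $C_j(T)$. This clique must
therefore use $D$ colors outside $C_j(T)$, which gives
$|C_{j+1}(T)|\ge|C_j(T)|+D$. For all other lists we still have
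$C_{j+1}(T)\supseteq C_j(T)$, and \eqref{eq:growth} follows.

Summing \eqref{eq:growth} over $j$ yields $\E_T\,|C_s(T)|\ge Ds/2>q$. This
is impossible, as $C_s(T)\subseteq[q]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s=\lfloor(k-1)/5\rfloor$ and $D=\lfloor(s\ln s)/20\rfloor$, and let
$G$ be the graph given by Lemma \ref{lem:construction}. Then
\[
\chi(G)\ge\frac{Ds}2=\Big(\frac1{1000}-o(1)\Big)\,k^2\ln k.
\]
For large $k$, Theorem \ref{thm:girth} applies with $m=3s$ and $R=s$. It
shows that all lifts of sufficiently large girth are $5s$-colorable.
Corollary \ref{cor:random} gives $\chih(G)\le5s+1\le k$. The last assertion
follows from~\eqref{eq:IRIG}.
\end{proof}

\begin{corollary}
As $r\to\infty$, the minimum of $\chil(G)$ and the minimum of $\chih(G)$
over all graphs $G$ with $\chi(G)=r$ are both $\Theta(\sqrt{r/\log r})$.
In particular, Conjecture \eqref{eq:conj} is false.
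\end{corollary}

\begin{proof}
The lower bound is \eqref{eq:alm}. For the upper bound, let $k$ be the
least integer with $(k^2\ln k)/1100\ge r$, so that
$k=O(\sqrt{r/\log r})$. Delete vertices from the graph of
Theorem \ref{thm:main} one by one until its chromatic number equals $r$.
Deleting vertices does not increase~$\chih$.
\end{proof}

\begin{remark}\label{rem:size}
The construction satisfies
$|V(G_{j+1})|\le|V(G_j)|+2^{3s}D\,(|V(G_j)|+1)^{Ds}$. Hence the graph in
Theorem \ref{thm:main} has at most $\exp(\exp(O(k\log k)))$ vertices.
At least exponential size is unavoidable. If $\chil(G)\le k$ and $k\ge3$,
then $\chi_f(G)\le B(k)$ by Theorem \ref{thm:frac}. Lov\'asz's bound
$\chi(G)\le(1+\ln|V(G)|)\,\chi_f(G)$ \cite{Lovasz75} then shows that
$\chi(G)=\Omega(k^2\log k)$ requires $|V(G)|\ge e^{\Omega(k)}$.
\end{remark}

\section{Conclusion}

We have determined how far a random lift can reduce the chromatic number
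and its fractional counterpart. Among all graphs whose random lifts are
a.a.s.\ $k$-colorable,
\begin{itemize}
\item the largest chromatic number is $\Theta(k^2\log k)$;
\item the largest fractional chromatic number is $(2+o(1))\,k\ln k$.
\end{itemize}
The first statement refutes the conjecture of Amit, Linial, and
Matou\v{s}ek, and the second confirms its fractional version. As in the
examples of \cite{ArvindFKV19}, the invariance ratio has the same order as
the integrality gap that bounds it.

We have not determined the constant in the first statement, and our bounds
place it between $1/1100$ and $2+o(1)$. It would be interesting to know
whether $\IR(k)/\IG(k)$ tends to~1. Remark \ref{rem:size} also leaves a
wide range for the size of the smallest extremal graph.

Finally, our graphs contain cliques of order $k\log k$, and these cliques
are what keeps the number of layers linear in $k$. Does \eqref{eq:conj}
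fail for triangle-free base graphs as well?

\end{document}
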